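\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bZ}{\mathbb{Z}}

\title{An explicit solution of the $(5,3)$-problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short, self-contained proof of Glock's theorem that a largest
family of triples on $n$ points, any three of which cover at least six
points, has size $(1/5+o(1))n^2$. Earlier proofs of the lower bound rely on
general packing theorems. We write down a suitable family directly, by using
five levels instead of three in Bose's construction of Steiner triple
systems. This also reduces the error term to~$O(n)$. Separately, we find the
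exact maximum for infinitely many~$n$.
\end{abstract}

\maketitle

\section{Introduction}

Call an $r$-uniform hypergraph (an \emph{$r$-graph}) \emph{$(k,s)$-free} if
any $s$ of its edges together cover more than $k$ vertices, and write
$f^{(r)}(n;k,s)$ for the largest number of edges in such an $r$-graph of
order~$n$. Brown, Erd\H{o}s and S\'os~\cite{BESa,BESb} proved in 1973 that
$f^{(3)}(n;k,k-2)$ has quadratic order for each $k\ge 4$, and conjectured that
$n^{-2}f^{(3)}(n;k,k-2)$ converges. For $k=4$, Steiner triple systems show
that the limit is~$1/6$. For $k=5$, their bounds of $1/6$ and $2/9$ stood
until Glock~\cite{Glock} identified the limit as~$1/5$. We give an elementary
proof of his theorem, with a linear error term.

\begin{theorem}\label{thm:main}
For all $n\ge 5$, we have
$\frac{n^2}{5}-5n\le f^{(3)}(n;5,3)\le \frac{n^2}{5}$. In particular,
$\lim_{n\to\infty}n^{-2}f^{(3)}(n;5,3)=\frac15$.
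\end{theorem}

The proof is contained in Section~\ref{sec:proof} and uses no outside result.

\subsection{Results for \texorpdfstring{$f^{(3)}(n;5,3)$}{f(n;5,3)}}

The upper bound is a short count, and the difficulty lies in the lower bound.
Glock~\cite{Glock} saw that one should use triples in pairs $xyz$, $xyz'$, with
many of these sharing the same uncovered pair~$zz'$. He joins $t$ of them into
a gadget on $2t+2$ vertices, packs copies of an associated graph almost
perfectly into $K_n$, and lets $t$ tend to infinity. The packing comes from
the nibble method~\cite{PS} or from Wilson's decomposition
theorem~\cite{Wilson}. Shangguan and Tamo~\cite{ST} extended the result to all
uniformities, with Glock's construction as the base of a recursion. Another
proof, due to Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko~\cite{GJKKLP},
reserves the uncovered pairs at random and applies a theorem on conflict-free
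hypergraph matchings.

We keep Glock's idea of sharing the uncovered pairs, but need neither a gadget
nor a packing theorem. Our starting point is the Steiner triple system of
Bose~\cite{Bose} on $\bZ_m\times\bZ_3$, for odd~$m$. There, two points of one
level form a triple with their midpoint on the next level, and the remaining
triples are the columns $\{x\}\times\bZ_3$. We take five levels, use the
midpoints on the next \emph{two} levels, and leave the columns empty.
Variations on Bose's construction are a standard way of decomposing graphs,
and we do not claim that the underlying packing of copies of $K_4-e$ is new.
Our observation is that it solves the $(5,3)$-problem as it stands, because
the missing edge of every copy lies in a column.

\subsection{Results for \texorpdfstring{$f^{(3)}(n;k,k-2)$}{f(n;k,k-2)}}

Delcourt and Postle~\cite{DP} proved the convergence conjecture for all~$k$.
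The limit was computed for $k=6$ in~\cite{GJKKLP} and for $k\in\{7,8,9\}$
in~\cite{GKLPS}. Recently, Chao, Huang and Liu determined it for all odd~$k$;
see~\cite{BPSWZ} for an account of this and for further results. The lower
bounds in these works rest on the packing theorem of~\cite{GJKKLP}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A \emph{diamond} consists of two triples $xyz$ and $xyz'$ with $z\ne z'$. Its
\emph{spine} is $xy$ and its \emph{tips} are $z$ and~$z'$. A set of triples
\emph{covers} a pair of vertices if one of the triples contains that pair. So
a diamond covers five of the six pairs of its vertices, the exception being
the pair of tips.

\subsection{Upper bound}

This count is due to Glock~\cite{Glock}. We give it in the form used by
Bennett, Cushman and Dudek~\cite[Section~2]{BCD}.

\begin{lemma}\label{lem:upper}
Every $(5,3)$-free $3$-graph $G$ on $n$ vertices has at most
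$\frac25\binom n2$ edges.
\end{lemma}

\begin{proof}
If an edge shared two vertices with each of two other edges, the three would
span at most five vertices. Hence $E(G)$ splits into $d$ diamonds and $s$
single edges, say, with no pair covered by two of these parts. Thus
$5d+3s\le\binom n2$, and $e(G)=2d+s\le\frac25(5d+3s)\le\frac25\binom n2$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For every odd $m\ge 1$, there is a $(5,3)$-free $3$-graph with $5m$ vertices
and $5m(m-1)$ edges.
\end{lemma}

\begin{proof}
The vertex set is $\bZ_m\times\bZ_5$. We write $x_i$ for $(x,i)$ and call $i$
its \emph{level}. For every $i\in\bZ_5$ and every unordered pair of distinct
$x,y\in\bZ_m$, take the diamond
\[
x_i\,y_i\,z_{i+1},\quad x_i\,y_i\,z_{i+2},
\qquad\text{where } z=\frac{x+y}{2}\in\bZ_m .
\]
Let $G$ be the union of these $5\binom m2$ diamonds. They have two properties.
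\begin{itemize}
\item[(a)] \emph{No edge of $G$ contains both tips of one of the diamonds.}

The two tips have the same first coordinate, whereas the first coordinates
$x,y,z$ in an edge are distinct.

\item[(b)] \emph{No pair is covered by two of the diamonds.}

We recover $i$ and $\{x,y\}$ from any pair which the diamond covers. If the
pair lies within one level, it is $x_iy_i$. Otherwise, up to swapping $x$ and
$y$, it is $x_iz_j$ with $j-i\in\{1,2\}$. As $i-j\in\{3,4\}$, the levels tell
us which of the two vertices is~$x_i$, and then $y=2z-x$.
\end{itemize}
By~(b), $G$ has $10\binom m2=5m(m-1)$ edges.

Suppose that three edges span at most five vertices. Two of them share a pair,
as otherwise they would span at least $3+2+1$ vertices. By~(b), these two form
one of our diamonds,~$D$. The third edge contains at least two of the four
vertices of~$D$. By~(a), it therefore contains a pair covered by~$D$, so by~(b)
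it belongs to~$D$. But $D$ has only two edges.
\end{proof}

Given $n\ge5$, write $n=5m+c$ with $m$ odd and $0\le c\le 9$. Adding $c$
isolated vertices to the $3$-graph of Lemma~\ref{lem:lower} gives
$f^{(3)}(n;5,3)\ge (n-c)(n-c-5)/5\ge n^2/5-5n$. Together with
Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:main}.

\section{Further results}\label{sec:further}

With a little more work, one can determine $f^{(3)}(n;5,3)$ exactly for
infinitely many~$n$. This is not needed for Theorem~\ref{thm:main}. Here we
quote a theorem of Bermond and Sch\"onheim~\cite{BS}: if $m\ge 6$ and
$m\equiv 0,1\pmod 5$, then the edge set of $K_m$ can be partitioned into
copies of $K_4-e$, the graph with four vertices and five edges.

\begin{theorem}\label{thm:exact}
For all $n\ge 7$, we have $f^{(3)}(n;5,3)\le (n-1)(3n-2)/15$. Equality holds
if $n\ge 34$ and $n\equiv 4,16\pmod{30}$.
\end{theorem}

\begin{proof}
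Let $G$ be $(5,3)$-free on $n$ vertices, let $d$ and $s$ be as in the proof of
Lemma~\ref{lem:upper}, and let $u$ be the number of uncovered pairs. Since
$5d+3s+u=\binom n2$, we have
\begin{equation}\label{eq:count}
e(G)=\frac25\left(\binom n2-u-\frac s2\right).
\end{equation}
So the upper bound amounts to $u+s/2\ge (n-1)/3$.

Let $T$ be the set of vertices which are a tip of some diamond, and let
$A=V(G)\setminus T$. Put $t=|T|$, $a=|A|$ and $\delta=2a-2-t$, so that
$(n-1)/3=t/2+\delta/6$. The pair of tips of a diamond is uncovered, as $G$ is
$(5,3)$-free. Hence $u\ge t/2+u_A$, where $u_A$ counts the uncovered pairs
inside~$A$. This suffices if $\delta\le0$. If $\delta>0$, then
$7\le n\le 3a-3$, so $a\ge4$. A diamond can cover a pair inside $A$ only with
its spine, and it then covers four of the $at$ pairs between $A$ and~$T$. Thus
at least $\binom a2-at/4=a\delta/4\ge\delta$ pairs inside $A$ are covered by
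no diamond. It follows that $u_A+3s\ge\delta$, and so
$u+s/2\ge t/2+\delta/6$, as required.

For the second statement, write $n=3m+1$, so that $m\ge 11$ and
$m\equiv1,5\pmod{10}$. Take a set $A$ of $m+1$ vertices, and two further
vertices $v,v'$ for each vertex $v$ of~$K_m$. We choose diamonds of two kinds.
\begin{itemize}
\item Since $m+1$ is even, the complete graph on $A$ splits into $m$ perfect
matchings $M_v$, indexed by $v\in V(K_m)$. Each edge of $M_v$ is the spine of
a diamond with tips $v,v'$. These diamonds cover every pair meeting $A$
exactly once.
\item Partition $K_m$ into copies of $K_4-e$. For a copy with edges
$pq,pv,qv,pw,qw$, take the diamonds with spines $pq$ and $p'q'$ and tips
$v,v'$, and those with spines $pq'$ and $p'q$ and tips $w,w'$. For each edge
$xy$ of the copy, these four diamonds cover each of $xy,xy',x'y,x'y'$ exactly
once, and they cover no other pairs.
\end{itemize}
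The $m$ pairs $vv'$ are uncovered, and every other pair is covered by exactly
one diamond. So (a) and~(b) hold, and the last paragraph of the proof of
Lemma~\ref{lem:lower} shows that the union of the diamonds is $(5,3)$-free. It
has $s=0$ and $u=(n-1)/3$, so by~\eqref{eq:count} it attains the bound.
\end{proof}

\section{Concluding remarks}

The construction in Lemma~\ref{lem:lower} accounts for the constant $1/5$. A
diamond covers one pair within a level and four pairs between levels, and with
five equal levels the two kinds of pairs occur asymptotically in just this
ratio.

In view of Theorem~\ref{thm:exact}, it is natural to ask whether
$f^{(3)}(n;5,3)=n^2/5-n/3+O(1)$ for all~$n$. One may also ask for equally
explicit constructions attaining the limits $1/(r^2-r-1)$ for
$n^{-2}f^{(r)}(n;3r-4,3)$ and $7/36$ for $n^{-2}f^{(3)}(n;6,4)$, which were
found in~\cite{ST} and~\cite{GJKKLP}, respectively.

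\end{document}
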